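\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Harnack inequality without iteration]{Harnack inequality and local bounds without iteration for divergence type elliptic equations with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wolanski's Harnack inequality for nonnegative weak solutions of
\[
\operatorname{div}A(x,u,\nabla u)=B(x,u,\nabla u)
\]
with $p(x)$-type growth, a log-H\"older continuous exponent and unbounded lower order coefficients. We keep the hypotheses of the original theorem and the way its constant depends on the solution. The same argument gives local boundedness of weak solutions.

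The proof bounds the logarithm of the solution directly, by means of three test functions and the inequalities of Sobolev and Poincar\'e. It uses no Moser or De Giorgi iteration, no John--Nirenberg or Bombieri--Giusti lemma, and no covering argument.
\end{abstract}

\maketitle

\section{Introduction}

The basic example of an elliptic operator with non-standard growth is the $p(x)$-Laplacian,
\[
\Delta_{p(x)}u=\operatorname{div}\big(|\nabla u|^{p(x)-2}\nabla u\big).
\]
For constant $p$, the Harnack inequality for operators of this type is due to Moser \cite{Mo} in the linear case, and to Serrin \cite{S} and Trudinger \cite{T1} in the quasilinear one. For variable $p$ the operator is not homogeneous, and the inequality takes the form
\[
\sup_{B_R}u\le C\big[\inf_{B_R}u+R\big]
\]
with a constant that has to depend on $u$.

This was proved by Alkhutov \cite{Al} for log-H\"older continuous exponents. In \cite{HKL} the constant was shown to depend on $u$ only through an $L^\tau$ norm with $\tau$ small. Quasiminimizers were treated in \cite{HKLMP}, and equations with lower order terms in \cite{To}.

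Here we are concerned with the theorem of Wolanski \cite{W}, which allows unbounded coefficients and makes the dependence on $u$ precise. It deals with the equation
\begin{equation}\label{eq}
\operatorname{div}A(x,u,\nabla u)=B(x,u,\nabla u)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open and bounded and $1<p_1\le p(x)\le p_2<\infty$. The structure assumption is that, given $M_0>0$, the inequalities
\begin{enumerate}
\item $A(x,s,\xi)\cdot\xi\ge \alpha|\xi|^{p(x)}-C_0(x)|s|^{p(x)}-g_0(x)$,
\item $|A(x,s,\xi)|\le g_1(x)+C_1(x)|s|^{p(x)-1}+K_1(x)|\xi|^{p(x)-1}$,
\item $|B(x,s,\xi)|\le f(x)+C_2(x)|s|^{p(x)-1}+K_2(x)|\xi|^{p(x)-1}$
\end{enumerate}
hold for $x\in\Omega$, $|s|\le M_0$ and $\xi\in\R^N$. The constant $\alpha>0$ and the coefficients, which are nonnegative, may depend on $M_0$. They satisfy
\begin{gather*}
g_0,C_0\in L^{q_0}(\Omega),\qquad g_1,C_1\in L^{q_1}(\Omega),\qquad f,C_2\in L^{q_2}(\Omega),\\
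K_1\in L^\infty(\Omega),\qquad K_2^{p(x)}\in L^{t_2}(\Omega),
\end{gather*}
with
\begin{equation}\label{exponents}
\max\Big\{1,\frac N{p_1-1}\Big\}<q_0,q_1\le\infty,\qquad
\max\Big\{1,\frac N{p_1}\Big\}<q_2,t_2\le\infty .
\end{equation}

Given a ball $B_{4R}=B_{4R}(x_0)\subset\Omega$, let $p_-$ and $p_+$ be the infimum and the supremum of $p$ over it, and set
\[
\delta=p_+-p_-,\qquad M=\|u\|_{L^{p_-}(B_{4R})},
\]
\[
\begin{aligned}
\mu={}&\Big[R^{1-\frac N{q_2}}\|f\|_{L^{q_2}(B_{4R})}\Big]^{\frac1{p_--1}}
+\Big[R^{-\frac N{q_0}}\|g_0\|_{L^{q_0}(B_{4R})}\Big]^{\frac1{p_--1}}\\
&+\Big[R^{-\frac N{q_1}}\|g_1\|_{L^{q_1}(B_{4R})}\Big]^{\frac1{p_--1}}.
\end{aligned}
\]
Our purpose is to give a simple proof of the following result.

\begin{theo}[Wolanski]\label{main}
Let $p$ be log-H\"older continuous in $\Omega$ with constant $c_{\log}$, and assume {\rm(1), (2), (3)}. There is $R_*\in(0,1]$, depending only on $N,p_1,q_0,q_1,q_2,t_2$ and $c_{\log}$, with the following property. If $u$ is a weak solution of \eqref{eq} with $0\le u\le M_0$, if $0<R\le R_*$ and if $B_{4R}(x_0)\subset\Omega$, then
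\begin{equation}\label{harnack}
\sup_{B_R(x_0)}u\le C\big[\inf_{B_R(x_0)}u+R+\mu R\big].
\end{equation}
The constant $C$ is determined by $N,p_1,p_2,\alpha,q_0,q_1,q_2,t_2,c_{\log}$ and by upper bounds for
\[
\mu^\delta,\quad M^\delta,\quad \|C_i\|_{L^{q_i}(B_{4R})}\ (i=0,1,2),\quad
\|K_1^{p(x)}\|_{L^\infty(B_{4R})},\quad \|K_2^{p(x)}\|_{L^{t_2}(B_{4R})}.
\]
The quantity $\mu^\delta$ has a bound independent of $x_0$ and $R$.

If $\alpha$ and the coefficients do not depend on $M_0$, then every weak solution, of any sign, is locally bounded, and \eqref{harnack} holds for every nonnegative weak solution.
\end{theo}

For $\Omega'\subset\subset\Omega$, the choice $R_0=\min\{R_*,\frac14\operatorname{dist}(\Omega',\partial\Omega)\}$ gives Theorem 1.1 of \cite{W}. There $M$ is the norm over all of $\Omega$, which is an upper bound for ours.

\smallskip

The proof in \cite{W} follows Moser's scheme, as do those in \cite{HKL,To} and, for generalized Orlicz growth, in \cite{BHHK}. It consists of an iteration over positive powers of the solution, an extrapolation to small powers, an iteration over negative powers, and the John--Nirenberg lemma to join the two ranges. Local boundedness takes one more iteration.

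There are well known ways around the John--Nirenberg lemma. Bombieri and Giusti \cite{BG} keep Moser's iterations and add an iteration over radii. Trudinger \cite{T2} (see also \cite[Chapter 4]{HL}) keeps them too, and estimates the growth of all the moments of $\log u$ in order to sum an exponential series. One can also combine De Giorgi's iteration with a covering lemma \cite{DT,LZ} or, for monotone operators, compare with auxiliary solutions as in \cite{SY}.

\smallskip

Our proof needs none of these steps. Let $w$ be the logarithm of the rescaled and shifted solution, minus its mean. We use the cut-off function
\[
\chi(x)=\exp\Big(-\frac1{2-|x|}\Big),\qquad\text{for which}\qquad \frac{|\nabla\chi|}{\chi}=(\log\chi)^2 .
\]
On the set where $\chi e^{|w|}>1$ we have $|\nabla\chi|/\chi\le w^2$. The error caused by the cut-off is therefore just one more lower order coefficient, and it is admissible as soon as \emph{one} sufficiently high moment of $w$ is bounded. A differential inequality for the level sets of $\chi e^{|w|}$ then bounds $w$ from above and from below at once. The moment itself comes from a single application of the Sobolev inequality, since we need no information on how its bound grows with the order. Everything takes place at one scale, so the continuity of $p$ is used only when rescaling.

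\smallskip

Several ingredients are borrowed. The logarithmic test function is Moser's \cite{Mo}, and multiplying it by powers of $|w|$ is the device of \cite{T2,HL}. That information on the logarithm at one scale is enough was shown in \cite{BG}. The closest antecedent of our Lemma \ref{sup} is Domar's theorem \cite{D}, according to which a sufficiently high moment of $\log^+u$ bounds a subharmonic function $u$ locally from above; see \cite{LP} for an adaptation of Domar's ideas to linear elliptic equations. The differential inequality that ends that lemma is classical \cite[Chapter 2, \S5]{LU}, and Tilli \cite{Ti} gave an iteration-free approach to H\"older continuity for linear equations. The shift by $R+\mu R$ is taken from \cite{W}, and goes back to \cite{S} for constant $p$. The treatment of the factor $u^{p(x)-p_-}$ by H\"older's inequality follows \cite{HKL,W}. Our contribution is to combine one moment of the logarithm with the cut-off $\chi$, which removes all the iterations.

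\smallskip

In Section \ref{sect-normalized} we prove the inequality for a normalized equation in a fixed ball, and in Section \ref{sect-general} we deduce Theorem \ref{main} by scaling. We do not revisit the other results of \cite{W}. In particular, we neither use nor prove the weak Harnack inequality for supersolutions.

\section*{\bf Notation and assumptions}

We write $h_+=\max\{h,0\}$. Suprema and infima of Sobolev functions are essential ones, and pointwise relations hold almost everywhere. The balls $B_1,\dots,B_4$ are centered at the origin. Integrals and norms $\|\cdot\|_\tau$ with no domain indicated are taken over $B_4$.

\subsection*{Assumptions on $p(x)$}
We always have $1<p_1\le p(x)\le p_2<\infty$, and we often write $p$ for $p(x)$. Log-H\"older continuity with constant $c_{\log}$ means that
\[
|p(x)-p(y)|\le\frac{c_{\log}}{\big|\log|x-y|\big|}
\]
whenever $x$ and $y$ lie in a ball contained in $\Omega$ and $0<|x-y|\le1/2$.

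\subsection*{Definition of weak solution}
The space $W^{1,p(x)}(\Omega)$ consists of the weakly differentiable functions $u$ with $|u|^{p(x)}+|\nabla u|^{p(x)}\in L^1(\Omega)$. The closure of its compactly supported elements is $W_0^{1,p(x)}(\Omega)$; see \cite{DHHR}.

\begin{defi}
A function $u\in W^{1,p(x)}(\Omega)$ is a weak solution of \eqref{eq} if, for all bounded $\phi\in W_0^{1,p(x)}(\Omega)$, the following integrals exist and
\[
\int_\Omega A(x,u,\nabla u)\cdot\nabla\phi=-\int_\Omega B(x,u,\nabla u)\,\phi .
\]
\end{defi}
The sign convention for $B$ plays no role, since (3) involves only $|B|$.

\subsection*{Exponents and Sobolev inequalities}
Let $q=\min\{q_0,q_1,q_2,t_2\}$. By \eqref{exponents} we have $1/q<\min\{1,p_1/N\}$. We define $\ep\in(0,1/4]$ and $r,\kappa\in(1,\infty)$ by
\begin{equation}\label{kappa}
\frac1q+4\ep=\min\Big\{1,\frac{p_1}N\Big\},\qquad
\frac1r=\frac1q+\ep,\qquad
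\frac1\kappa+\frac1r+2\ep=1 .
\end{equation}
For $m\in[p_1,p_2]$ we have $\frac1m-\frac1{\kappa m}\le\frac1N-\frac{\ep}{p_1}$. Hence the Sobolev inequality
\begin{equation}\label{sobolev}
\|\zeta\|_{\kappa m}\le C\|\nabla\zeta\|_m,\qquad\zeta\in W_0^{1,m}(B_4),
\end{equation}
holds with $C=C(N,p_1,p_2,q)$; see \cite[Lemmas 7.12 and 7.14]{GT}. We also use the Poincar\'e inequality
\begin{equation}\label{poincare}
\int_{B_3}|h|\le C(N)\int_{B_3}|\nabla h|\qquad\text{if }h\in W^{1,1}(B_3)\text{ and }\int_{B_3}h=0 .
\end{equation}
Apart from elementary inequalities and the product and chain rules for Sobolev functions, these are the only results we quote.

\section{Harnack inequality for a normalized equation}\label{sect-normalized}

In this section $p:B_4\to[p_1,p_2]$ is only assumed to be measurable, and $m=\inf_{B_4}p$. We are given a function $v\in W^{1,p(x)}(B_4)$ with $v\ge1$, not necessarily bounded. For a constant $\ell>0$ we write
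\[
w=\log(v/\ell),\qquad\sigma=\operatorname{sign}w .
\]
Note that $\nabla w=\nabla v/v$ does not depend on $\ell$.

We assume that there are a vector field $a$ and a function $b$ such that
\begin{equation}\label{weak}
\int a\cdot\nabla\phi=\int b\,\phi
\end{equation}
for every bounded $\phi\in W^{1,p(x)}(B_4)$ with compact support. We also assume that, for some measurable $H\ge1$,
\begin{equation}\label{structure}
\begin{aligned}
a\cdot\nabla w&\ge v^{p-1}\big(\alpha|\nabla w|^p-H\big),\\
\max\{|a|,|b|\}&\le v^{p-1}\big(H^{1/p}|\nabla w|^{p-1}+H\big),
\end{aligned}
\end{equation}
and that the function $G=v^{p-m}H\ge1$ satisfies
\begin{equation}\label{G}
\|G\|_r\le\Lambda<\infty .
\end{equation}
In this section $C$ denotes constants that depend only on $N,p_1,p_2,q,\alpha$ and $\Lambda$, unless we say otherwise.

\begin{theo}\label{normalized}
Under the assumptions \eqref{weak}, \eqref{structure} and \eqref{G},
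\[
\sup_{B_1}v\le C\inf_{B_1}v .
\]
\end{theo}

We divide the proof into three lemmas. The equation enters only through the first, which applies to any test function whose gradient is a nonnegative multiple of $\nabla w$ up to an error.

\begin{lemm}[Caccioppoli type estimate]\label{cacc}
Let $\phi\in W^{1,p(x)}(B_4)$ have compact support. Let $\rho\ge0$ and $L\ge1$ be measurable functions such that $\rho v^{-m}$ is bounded and
\begin{equation}\label{test}
\big|v^{m-1}\nabla\phi-\rho\nabla w\big|+v^{m-1}|\phi|\le L\rho .
\end{equation}
Then
\[
\int\rho\,|\nabla w|^m\le C\int\rho\,L^{p_2}G .
\]
Here \eqref{structure} is needed only on the set $\{\rho>0\}$.
\end{lemm}

\begin{proof}
Put $I=\rho v^{p-m}|\nabla w|^p$ and $J=\rho L^{p_2}G$. The function $I=\rho v^{-m}|\nabla v|^p$ is integrable, and we may assume that $J$ is too. Write $\nabla\phi=\rho v^{1-m}\nabla w+X$, so that $|X|+|\phi|\le L\rho v^{1-m}$. By \eqref{structure} and Young's inequality,
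\begin{gather*}
\rho v^{1-m}a\cdot\nabla w\ge\alpha I-J,\\
|a||X|+|b\phi|\le\rho v^{p-m}\big(LH^{1/p}|\nabla w|^{p-1}+LH\big)\le\frac\alpha2I+CJ .
\end{gather*}
Where $\rho=0$, all these terms vanish. It follows that $b\phi$ is integrable and that
\[
\frac\alpha2I-CJ\le a\cdot\nabla\phi-|b\phi| .
\]
Testing \eqref{weak} with $\max\{-j,\min\{\phi,j\}\}$ gives $\int_{\{|\phi|<j\}}a\cdot\nabla\phi\le\int|b\phi|$. Therefore
\[
\int_{\{|\phi|<j\}}\Big(\frac\alpha2I-CJ\Big)\le\int_{\{|\phi|\ge j\}}|b\phi| .
\]
Letting $j\to\infty$ we get $\int I\le C\int J$. Since $\rho|\nabla w|^m\le\rho|\nabla w|^p+\rho\le I+J$, the estimate follows.
\end{proof}

Next we bound any given moment of $w$.

\begin{lemm}[Moments of the logarithm]\label{moment}
Choose $\ell$ so that $\int_{B_3}w=0$. Then, for every $n\ge1$,
\[
\int_{B_2}|w|^n\le C,
\]
where $C$ depends also on $n$.
\end{lemm}

\begin{proof}
For $n\ge0$, $\beta\ge p_2$ and $\eta\in C_0^\infty(B_4)$ with $0\le\eta\le1$, set
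\[
W=|w|+1+\frac{2n}{p_1-1},\qquad F=\eta^\beta W^n,\qquad\phi=-v^{1-m}F .
\]
Since $v\ge1$, both $v^{1-m}W^n$ and $W^{n/m}$ are Lipschitz functions of $v$, and every power of $W$ is at most a constant times $v$. Hence $\phi\in W^{1,p(x)}(B_4)$, $F^{1/m}\in W_0^{1,m}(B_4)$, $Fv^{-m}$ is bounded and $\|F\|_\kappa<\infty$. We compute
\[
v^{m-1}\nabla\phi=\rho\nabla w-\beta\eta^{\beta-1}W^n\nabla\eta,\qquad
\rho=\Big(m-1-\frac{\sigma n}W\Big)F .
\]
As $n/W\le(p_1-1)/2$, we have $\frac{p_1-1}2F\le\rho\le2p_2F$. Thus \eqref{test} holds with $L=C/\eta$ where $\eta>0$ and $L=1$ elsewhere. Lemma \ref{cacc} gives
\begin{equation}\label{log}
\int F|\nabla w|^m\le C\int\eta^{\beta-p_2}W^nG,
\end{equation}
with $C$ depending also on $n$, $\beta$ and $\|\nabla\eta\|_\infty$.

First take $n=0$, $\beta=p_2$ and a fixed $\eta$ equal to $1$ in $B_3$. Then $\int_{B_3}|\nabla w|^m\le C$, and by \eqref{poincare},
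\begin{equation}\label{L1}
\int_{B_3}|w|\le C .
\end{equation}

Now take the given $n\ge1$, $\beta=np_2/\ep$ and a fixed $\eta\in C_0^\infty(B_3)$ equal to $1$ in $B_2$. With this $\beta$ we have $\eta^{\beta-p_2}W^n=F^{1-\ep/n}W^\ep$. Moreover,
\[
|\nabla F^{1/m}|^m\le CF|\nabla w|^m+C\eta^{\beta-p_2}W^n .
\]
We apply \eqref{sobolev} to $F^{1/m}$, then \eqref{log}, and then H\"older's inequality, which is allowed because $\frac1\kappa+\ep+\frac1r<1$. We obtain
\[
\|F\|_\kappa\le C\int_{B_3}F^{1-\ep/n}\,W^\ep\,G
\le C\,\|F\|_\kappa^{1-\ep/n}\,\|W\|_{L^1(B_3)}^\ep\,\|G\|_r .
\]
By \eqref{L1} and \eqref{G}, this gives $\|F\|_\kappa\le C$. Finally, $|w|^n\le F$ in $B_2$.
\end{proof}

The last lemma turns one moment into a pointwise bound.

\begin{lemm}[Pointwise bound for the logarithm]\label{sup}
Let $\ell>0$ be arbitrary, let $n=2p_2/\ep$, and suppose that $\int_{B_2}|w|^n\le\Gamma$. Then
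\[
\sup_{B_1}|w|\le C,
\]
where $C$ depends also on $\Gamma$. Here \eqref{structure} is needed only on the set $\{w\ne0\}$.
\end{lemm}

\begin{proof}
Let $\chi(x)=\exp\big(-1/(2-|x|)\big)$ in $B_2$ and $\chi=0$ elsewhere. This function is Lipschitz, $0\le\chi\le1$, and $|\nabla\chi|=\chi(\log\chi)^2$ in $B_2$. For $k>0$ set
\[
Z=\chi e^{|w|-k},\qquad E_k=\{Z>1\}\subset B_2 .
\]
In $E_k$ we have $|w|>k+|\log\chi|$. Consequently,
\begin{equation}\label{key}
\frac{|\nabla\chi|}\chi\le w^2\quad\text{in }E_k,\qquad\text{and}\qquad|E_k|\le\Gamma k^{-n}.
\end{equation}

We use the functions
\[
\zeta=(Z-1)_+,\qquad\phi=\sigma v^{1-m}(Z^m-1)_+ .
\]
They are supported in $\overline{B_2}$. They belong to $W^{1,p(x)}(B_4)$, because $Z=\chi e^{-k}\max\{v/\ell,\ell/v\}$ and
\[
\phi=\big(\chi^me^{-mk}\ell^{-m}v-v^{1-m}\big)_+-\big(\chi^me^{-mk}\ell^{m}v^{1-2m}-v^{1-m}\big)_+ .
\]
Outside $E_k$ they vanish together with their gradients, and there we put $\rho=0$. In $E_k$ we have $\nabla Z=Z(\sigma\nabla w+\nabla\chi/\chi)$, and so
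\[
v^{m-1}\nabla\phi=\rho\nabla w+\sigma mZ^m\frac{\nabla\chi}\chi,\qquad
\rho=mZ^m-\sigma(m-1)(Z^m-1).
\]
For either sign $\sigma$, we have $Z^m\le\rho\le2mZ^m$ in $E_k$. Thus $\rho v^{-m}$ is bounded and, by \eqref{key}, condition \eqref{test} holds with $L=1+mw^2$. Lemma \ref{cacc} gives
\[
\begin{aligned}
\int|\nabla\zeta|^m&\le C\int_{E_k}Z^m\big(|\nabla w|^m+|w|^{2m}\big)\\
&\le C\int_{E_k}Z^m\,(1+w^2)^{p_2}\,G
\le C\,|E_k|^\ep\,\|Z\|_{L^{\kappa m}(E_k)}^m .
\end{aligned}
\]
The last step is H\"older's inequality for the four factors $Z^m$, $(1+w^2)^{p_2}$, $G$ and $1$, with the exponents $\kappa$, $1/\ep$, $r$ and $1/\ep$ from \eqref{kappa}. The norm of the second factor is controlled by $\Gamma$.

Since $Z=\zeta+1$ in $E_k$, the Sobolev inequality \eqref{sobolev} yields
\[
\|\zeta\|_{\kappa m}\le C|E_k|^{\ep/m}\Big(\|\zeta\|_{\kappa m}+|E_k|^{\frac1{\kappa m}}\Big).
\]
Let $\gamma=\ep/p_2$. By \eqref{key} there is $k_0$, with the same dependence as $C$, such that $|E_k|\le1$ and $C|E_k|^\gamma\le1/2$ for $k\ge k_0$. For these $k$ we absorb the first term on the right and get $\|\zeta\|_{\kappa m}\le C|E_k|^{\gamma+\frac1{\kappa m}}$. Since $\log Z\le\zeta$ in $E_k$, H\"older's inequality now gives
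\begin{equation}\label{ode}
Y(k):=\int_{B_2}\big(|w|+\log\chi-k\big)_+\le\int_{E_k}\zeta\le C|E_k|^{1+\gamma},\qquad k\ge k_0 .
\end{equation}

We have $Y(k)=\int_k^\infty|E_s|\,ds$, so $Y$ is Lipschitz and $Y'(k)=-|E_k|$ for almost every $k$. Hence \eqref{ode} says that $Y(k_0)\le C$ and that
\[
\big(Y^{\frac\gamma{1+\gamma}}\big)'\le-\frac1C\qquad\text{almost everywhere in }\{k>k_0:\ Y(k)>0\}.
\]
Therefore $Y(k_1)=0$ for some $k_1\le k_0+C$. As $\log\chi\ge-1$ in $B_1$, we conclude that $|w|\le k_1+1$ in $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normalized}]
Choose $\ell$ as in Lemma \ref{moment} and apply that lemma with $n=2p_2/\ep$. By Lemma \ref{sup}, $e^{-C}\ell\le v\le e^C\ell$ in $B_1$.
\end{proof}

\section{Harnack inequality and local bounds for general elliptic equations}\label{sect-general}

It remains to bring \eqref{eq} to the form studied in Section \ref{sect-normalized}. From now on, $C$ has the dependence stated in Theorem \ref{main}.

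\begin{proof}[Proof of Theorem \ref{main}]
Let $R_*=\min\{1/64,\,e^{-2c_{\log}/\ep}\}$ and $R\le R_*$. Any two points of $B_{4R}(x_0)$ are at distance less than $8R\le\sqrt R\le1/8$. Hence $\delta\le2c_{\log}/|\log R|$, and so
\begin{equation}\label{delta}
\delta\le\ep,\qquad R^{-\delta}\le e^{2c_{\log}} .
\end{equation}
This is all we need from the continuity of $p$.

\smallskip

\emph{Rescaling.} Let $u$ be a weak solution. We assume either that $0\le u\le M_0$ or that the structure conditions do not depend on $M_0$. In both cases (1), (2), (3) hold along $u$. For $x\in B_4$ put $y=x_0+Rx$ and
\[
v(x)=1+\mu+\frac{u_+(y)}R,
\]
\[
a(x)=A\big(y,u(y),\nabla u(y)\big),\qquad b(x)=-R\,B\big(y,u(y),\nabla u(y)\big).
\]
We use the exponent $x\mapsto p(y)$, for which $m=p_-$. Then \eqref{weak} holds by a change of variables. Evaluating $p$ and all the coefficients at $y$, we define
\[
\begin{aligned}
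H(x)={}&1+K_1^p+R^{p_1-1}(C_0+C_1)+R^{p_1}\big(C_2+K_2^p\big)\\
&+(1+\mu)^{1-m}(g_0+g_1+Rf).
\end{aligned}
\]
On the set where $u(y)\ge0$ we have $u(y)\le Rv$ and $\nabla u(y)=\nabla v=v\nabla w$. There, (1), (2), (3) give
\[
\begin{aligned}
v\,a\cdot\nabla w&\ge v^p\big(\alpha|\nabla w|^p-R^pC_0\big)-g_0,\\
|a|&\le v^{p-1}\big(K_1|\nabla w|^{p-1}+R^{p-1}C_1\big)+g_1,\\
|b|&\le v^{p-1}\big(RK_2|\nabla w|^{p-1}+R^pC_2\big)+Rf .
\end{aligned}
\]
Since $R\le1$ and $(1+\mu)^{m-1}\le v^{p-1}\le v^p$, the inequalities \eqref{structure} hold on that set.

\smallskip

\emph{The bound for $G$.} For any function $h$ and any $1\le\tau\le\infty$,
\[
\|h(x_0+R\,\cdot)\|_\tau=R^{-N/\tau}\|h\|_{L^\tau(B_{4R})} .
\]
We apply this to each term of $H$ with its own exponent, which is at least $q$. By \eqref{exponents}, the factors $R^{p_1-1}$ and $R^{p_1}$ compensate the negative powers of $R$ coming from $C_0,C_1$ and from $C_2,K_2^p$, respectively. By the definition of $\mu$, the rescaled functions $g_0$, $g_1$ and $Rf$ have norms at most $\mu^{m-1}$. Thus $\|H\|_q\le C$.

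Next, by \eqref{delta} and Jensen's inequality,
\begin{equation}\label{vdelta}
\begin{aligned}
\|v^\delta\|_{1/\ep}&\le C\Big(\frac1{|B_4|}\int v\Big)^\delta
\le C\big(1+\mu+R^{-1-N}M\big)^\delta\\
&\le C\big(1+\mu^\delta+M^\delta\big).
\end{aligned}
\end{equation}
Therefore $\|G\|_r\le\|v^\delta\|_{1/\ep}\|H\|_q\le C$, which is \eqref{G}.

\smallskip

\emph{Harnack inequality.} If $u\ge0$, then \eqref{structure} holds in all of $B_4$ and Theorem \ref{normalized} applies. Multiplying its conclusion by $R$ we obtain \eqref{harnack}.

\smallskip

\emph{The bound for $\mu^\delta$.} By \eqref{exponents}, each of the three terms of $\mu$ contains $R$ to a power greater than $-1$. Hence $\mu\le S/R$, where
\[
S=3\big(1+\|f\|_{L^{q_2}(\Omega)}+\|g_0\|_{L^{q_0}(\Omega)}+\|g_1\|_{L^{q_1}(\Omega)}\big)^{\frac1{p_1-1}} .
\]
By \eqref{delta}, $\mu^\delta\le Se^{2c_{\log}}$.

\smallskip

\emph{Local bounds.} Suppose that the structure conditions do not depend on $M_0$, and let $u$ have any sign. Choose $\ell=1+\mu$. Then $w\ne0$ only where $u(y)>0$, and there \eqref{structure} holds. All the moments of $w$ are finite, because $0\le w\le\log v$ and $v\in L^1(B_4)$. By Lemma \ref{sup}, $u_+$ is bounded in $B_R(x_0)$. The same argument applies to $-u$, since $-A(x,-s,-\xi)$ and $-B(x,-s,-\xi)$ also satisfy (1), (2), (3). As $x_0\in\Omega$ is arbitrary, $u$ is locally bounded.
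\end{proof}

\begin{rema}
The smallness of $R$ and the choice of the norm $M$ enter the proof of \eqref{harnack} only through \eqref{vdelta}. Let $R\le1$ be any radius with $B_{4R}(x_0)\subset\Omega$, so that $R^{-\delta}\le\max\{e^{2c_{\log}},64^{p_2-p_1}\}$. If $\tau>0$ and $\tau\ge\delta/\ep$, then
\[
\|v^\delta\|_{1/\ep}\le C\Big(\frac1{|B_4|}\int v^\tau\Big)^{\delta/\tau}
\le C(\tau)\Big(1+\mu^\delta+\|u\|_{L^\tau(B_{4R})}^\delta\Big).
\]
Thus \eqref{harnack} holds in that ball with $M$ replaced by $\|u\|_{L^\tau(B_{4R})}$ and with $C$ depending also on $\tau$. This is the kind of dependence found in Theorems 2.1 and 3.1 of \cite{W}. Any fixed $\tau>0$ is allowed once $R$ is small enough.
\end{rema}

\end{document}
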